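# Exact Theory of Phase-Coherent Edge Transport in Double-Layer Quantum Hall Systems with a Floating Layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the exact disorder-averaged conductance matrix of a phase-coherent double-layer quantum Hall system in which one layer is left floating. The solution covers all strengths of the random inter-layer tunneling, any number and placement of contacts, and all integer filling factors when the floating channels are well mixed. The floating edge is equivalent to an explicit array of classical channels, and the Boltzmann theory of Yoshioka and MacDonald retains only the first of them. The others change both limits of that theory. At weak coupling they reduce the leading corrections to the longitudinal and Hall resistances, and they produce a first-order Hall correction when a voltage probe is removed. At strong coupling they prevent quantization at every pair of filling factors. With one channel per layer, a six-terminal bar has $R_{xx}=0.00218\,h/e^2$ and $R_{xy}=0.50294\,h/e^2$.

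---

When only one layer of a double-layer quantum Hall system is contacted, the edge of the other layer forms a closed loop which carries electrons from one side of the sample to the other. Ohno and co-workers [1] found that such a system can combine a nearly quantized Hall resistance with a sizable longitudinal resistance. Yoshioka and MacDonald (YM) [2] explained this with a Boltzmann equation for one edge channel per layer and an inter-layer relaxation length $\xi$. For a bar of length $L$, with voltage probes at distances $a$ and $a+b$ from the source, their formulas have the limits

$$
R_{xx}\simeq\frac{b}{2\xi},\quad R_{xy}\simeq1-\frac{a(L-a)}{\xi^2}\quad(\xi\to\infty);\qquad R_{xx}=0,\quad R_{xy}=\frac12\quad(\xi\to0).\tag{1}
$$

(We set $e=h=1$.) YM expected phase coherence to be unimportant. Similar incoherent equations have since been used for graphene $p$-$n$-$p$ junctions [3] and for a floating fractional edge mode [4].

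Coherent mixing along a single open edge segment was treated in the random-matrix limit by Abanin and Levitov [5], and for two channels at any disorder strength by Fräßdorf *et al.* [6]. A closed loop is harder, because an electron meets the same disorder on every circuit, so that moments of all orders enter the mean conductance. The analogous problem of a chaotic cavity behind tunnel barriers has been studied by expansion in the inverse channel number [7], by supersymmetry [8], and by Schur function series [9]. We know of no solution for a directed ring of independent multichannel scatterers with many terminals, which is what the floating layer requires. In this paper we give one. We use it to find when the YM theory is exact and what replaces Eq. (1) when it is not.

We consider non-interacting electrons in linear response, with $n$ edge channels in the contacted layer and $m$ in the floating layer, and put $N=n+m$. Ideal contacts $j=0,\dots,q-1$ are attached to the first layer and numbered cyclically in the drift direction. Segment $j$, of length $L_j$, runs from contact $j$ to contact $j+1$. Along it the flux-normalized amplitudes obey

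$$
\frac{d\psi}{dx}=i\left[H_0(x)+\begin{pmatrix}0&t^\dagger(x)\\ t(x)&0\end{pmatrix}\right]\psi .\tag{2}
$$

The entries of the $m\times n$ tunneling matrix $t$ are independent complex Gaussian white noises of strength $1/\xi$, in the Stratonovich sense. This models the randomly misaligned edges which YM inferred from the experiment. The block-diagonal Hermitian matrix $H_0$, independent of $t$, contains the energy and the intra-layer disorder. We write $\tau_j=L_j/\xi$. If $\xi$ varies along the edge, $\tau_j$ is the integral of $1/\xi$ over the segment.

Let $A_j$ be the $m\times m$ floating-layer block of the unitary transfer matrix of segment $j$. The distribution of $t$ is invariant under unitary rotations within each layer. Removing $H_0$ by such a rotation gives $A_j=u_j\tilde A_j$, where $u_j$ is the unitary matrix generated by $H_0$ in the floating layer and $\tilde A_j$ is statistically independent of $H_0$. We take the $u_j$ to be independent and Haar distributed on $U(m)$, and compute resistances from the averaged Landauer-Büttiker conductance matrix [10].

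For $m>1$ this is an assumption of strong mixing within the floating layer. For $m=1$ it is only an average over the phase of the loop. In that case, if the two layers have different edge velocities, thermal smearing makes the conductance matrix of a single sample converge to our average [11]. The effects found below are therefore not removed by thermal smearing.

The mean current passing contact $j$ on the floating edge is $J_j=\sum_lK_{jl}\mu_l$, where $\mu_l$ is the chemical potential of contact $l$. By current conservation along segment $j-1$, the current injected at contact $j$ is

$$
I_j=(n\mu_j+J_j)-(n\mu_{j-1}+J_{j-1}).\tag{3}
$$

An electron from contact $l$ enters the floating edge through a block $B_l$ of the transfer matrix, with $B_lB_l^\dagger=1-A_lA_l^\dagger$. Its amplitude to pass contact $j$ for the $k$th time is $Y(WY)^{k-1}B_l$. Here $Y=A_{j-1}\cdots A_{l+1}$, which may be an empty product, and $W=A_l\cdots A_j$ completes the circuit. The average over the loop phase removes interference between different $k$, leaving

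$$
K_{jl}=\sum_{k\ge1}\left\langle\|Y(WY)^{k-1}\|^2-\|Y(WY)^{k-1}A_l\|^2\right\rangle ,\tag{4}
$$

where $\|A\|^2={\rm tr}\,A^\dagger A$. For $m=1$ this is the familiar Fabry-Pérot series. For $m>1$ the factors do not commute.

To perform the average we use the Schur functions $s_\lambda$ [12], where $\lambda$ is a Young diagram with $|\lambda|$ boxes and at most $m$ rows. Put $\chi_\lambda(A)=s_\lambda(A^\dagger A)/s_\lambda(1)$. Schur orthogonality gives

$$
\int du\,s_\lambda(uA)\overline{s_{\lambda'}(uA)}=\delta_{\lambda\lambda'}\chi_\lambda(A),\qquad\int du\,\chi_\lambda(AuZ)=\chi_\lambda(A)\chi_\lambda(Z).\tag{5}
$$

We also need the action on $\chi_\lambda$ of the Laplacian $\nabla_A^2=\sum_{i,i'}\partial^2/\partial A_{ii'}\partial\bar A_{ii'}$. Since $({\rm tr}A)^k=\sum_{|\lambda|=k}f^\lambda s_\lambda(A)$, where $f^\lambda$ is the number of standard tableaux, Eq. (5) implies

$$
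\int du\,dv\,\frac{|{\rm tr}\,uAvZ|^{2k}}{k!^2}=\sum_{|\lambda|=k}\Big(\frac{f^\lambda}{k!}\Big)^2\chi_\lambda(A)\chi_\lambda(Z).
$$

On the left, $\nabla_A^2$ lowers $k$ by one and multiplies by ${\rm tr}\,Z^\dagger Z$. We expand this product by Pieri's rule and use $s_\lambda(1)=(f^\lambda/k!)\prod(m+z)$, where $z$ is the column index minus the row index of a box. Comparing coefficients of $\chi_\lambda(Z)$ gives

$$
\nabla^2\chi_\lambda=k^2\sum_{\gamma:\,\kappa\to\lambda}c_\gamma\chi_\kappa,\qquad c_\gamma=\frac{(m+z)f^\kappa}{kf^\lambda}.\tag{6}
$$

A *link* $\gamma$ joins a diagram $\kappa$ to a diagram $\lambda$ with one more box, and $z$ refers to that box.

Only the empty diagram and the hooks will occur. The hook $(\alpha|\beta)$ has a row of $\alpha+1$ boxes with a column of $\beta\le m-1$ further boxes beneath it, so that $k=\alpha+\beta+1$ and $f^\lambda=\binom{\alpha+\beta}{\alpha}$. The first link, $\emptyset\to(0|0)$, has $c_\gamma=m$. The other links into $(\alpha|\beta)$ have

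$$
c_\gamma=\frac{\alpha(m+\alpha)}{k(k-1)}\ \ \text{from }(\alpha-1|\beta),\qquad c_\gamma=\frac{\beta(m-\beta)}{k(k-1)}\ \ \text{from }(\alpha|\beta-1).\tag{7}
$$

The $c_\gamma$ entering a hook and those leaving it both sum to $(m+\alpha-\beta)/k$. They thus form a conserved flow of total strength $m$.

The key step is to write each norm in Eq. (4) as the Laplacian of a squared trace:

$$
\|Y(WY)^{k-1}\|^2=k^{-2}\,\nabla_W^2\,|{\rm tr}(WY)^k|^2 .
$$

We may replace $W$ by $vW$ and $Y$ by $uY$, with $u$ and $v$ Haar distributed, and average over them before differentiating. If $Y$ is empty, only $v$ is needed. The hook expansion ${\rm tr}A^k=\sum_{\alpha+\beta+1=k}(-1)^\beta s_{(\alpha|\beta)}(A)$ and Eq. (5) turn the squared trace into $\sum\chi_\lambda(W)\chi_\lambda(Y)$, summed over hooks of size $k$. Applying Eq. (6), and then Eq. (5) to each product, we obtain

$$
\left\langle\|Y(WY)^{k-1}\|^2\right\rangle=\sum_{\gamma:\,|\lambda|=k}c_\gamma\prod_{i\in Y}\chi^i_\lambda\prod_{i\in W}\chi^i_\kappa,\qquad\chi^i_\lambda\equiv\langle\chi_\lambda(A_i)\rangle .\tag{8}
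$$

This also holds when $W$ is empty. To see it, use the case of empty $Y$ with $k+1$ in place of $k$, together with conservation of the flow. The second norm in Eq. (4) is of the same form, with segment $l$ moved from $W$ to $Y$. Hence

$$
K_{jl}=\sum_\gamma c_\gamma\,(\chi^l_\kappa-\chi^l_\lambda)\prod_{i\in Y}\chi^i_\lambda\prod_{i\in W,\ i\ne l}\chi^i_\kappa .\tag{9}
$$

Every term of this series is non-negative. Evaluating the character on a highest weight vector gives $\chi_{(\alpha|\beta)}(A)=\int du\,D_1^\alpha D_{\beta+1}$, where $D_i$ is the $i$th leading principal minor of $u^\dagger A^\dagger Au$ [12]. Each ratio $D_{i+1}/D_i$ is a Schur complement and lies between the extreme eigenvalues of $A^\dagger A$. On every link, therefore,

$$
(1-\delta)\chi_\kappa(A)\le\chi_\lambda(A)\le\chi_\kappa(A),\tag{10}
$$

where $\delta$ is the largest eigenvalue of $1-A^\dagger A$. Moreover, $D_1<1$ almost surely when $\tau_i>0$, so $\chi^i_\lambda\to0$ as $|\lambda|\to\infty$. By Eq. (8) the round-trip matrix then has spectral radius less than one almost surely, which justifies the expansion in circuits.

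We now assign to each link a weight and a survival probability for each segment:

$$
w_\gamma=c_\gamma\Big(\prod_i\chi^i_\kappa-\prod_i\chi^i_\lambda\Big)\ge0,\qquad p^i_\gamma=\frac{\chi^i_\lambda}{\chi^i_\kappa}\in[0,1].\tag{11}
$$

Because the flow is conserved, the sum of the weights telescopes to $\sum_\gamma w_\gamma=m$. The term $\gamma$ of Eq. (9) equals $w_\gamma(1-p^l_\gamma)\prod_{i\in Y}p^i_\gamma/(1-\prod_ip^i_\gamma)$. Equation (9) is therefore equivalent to

$$
J_j=\sum_\gamma w_\gamma\phi_{\gamma,j},\qquad\phi_{\gamma,j+1}=p^j_\gamma\,\phi_{\gamma,j}+(1-p^j_\gamma)\,\mu_j,\qquad\phi_{\gamma,q}=\phi_{\gamma,0}.\tag{12}
$$

This is our main result. *The coherent floating edge has exactly the mean conductance matrix of an array of classical channels, one for each link, with filling factors $w_\gamma$ which add up to $m$.* Each channel has its own chemical potential $\phi_\gamma$ and relaxes at its own rate. The derivation applies to any ring of independent, non-unitary contractions $A_j$ whose distributions are invariant under $A_j\to uA_j$.

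It remains to compute $\chi_\lambda(\tau)=\langle\chi_\lambda(A)\rangle$ for one segment [13]. Since it does not depend on $H_0$, we may choose $H_0$ so that the transfer matrix performs isotropic Brownian motion on $U(N)$. By Itô's formula, the generator for the block $A$ is $\nabla_A^2-(C+\bar C)/2$, with

$$
C=N\sum A_{ii'}\partial_{ii'}+\sum A_{il'}A_{li'}\,\partial_{ii'}\partial_{ll'} .
$$

On $A^{\otimes k}$ the second term acts as twice the sum of all transpositions. On the representation $\lambda$, $C$ thus has the eigenvalue $Nk+2\sum z=k(N+\alpha-\beta)$. With Eq. (6) this gives

$$
\frac{d\chi_\lambda}{d\tau}=-k(N+\alpha-\beta)\chi_\lambda+k^2\sum_{\gamma:\,\kappa\to\lambda}c_\gamma\chi_\kappa,\qquad\chi_\lambda(0)=1 .\tag{13}
$$

The functions $y_{\alpha\beta}=-(nk)^{-1}d\chi_{(\alpha|\beta)}/d\tau$ all equal one at $\tau=0$, and they obey

$$
y_{\alpha\beta}'=-[(\alpha+1)(N+\alpha)+\beta(N-1-\beta)]\,y_{\alpha\beta}+\alpha(m+\alpha)\,y_{\alpha-1,\beta}+\beta(m-\beta)\,y_{\alpha,\beta-1}.
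$$

Here the two indices separate, and we find

$$
\chi_{(\alpha|\beta)}(\tau)=1-nk\int_0^\tau ds\,e^{-Ns}\,M_\alpha^{1+m,\,1+n}(s)\,M_\beta^{1-m,\,1-n}(-s),\tag{14}
$$

$$
M_i^{u,v}(s)=\sum_{r=0}^i\binom ir\frac{(u+r)_{i-r}\,(v)_r}{(u+v+r-1)_r\,(u+v+2r)_{i-r}}\,e^{-r(u+v+r-1)s}.\tag{15}
$$

In Eq. (15), $(v)_r$ is the rising factorial, and terms with $(v)_r=0$ are omitted [14]. Each $\chi_\lambda$ is thus an explicit finite sum of exponentials, and Eqs. (3), (11), (12) and (14) solve the problem.

For the first link, $p=\chi_{(0|0)}=(m+ne^{-N\tau})/N$. When $n=m=1$ this is the factor $(1+e^{-2\tau})/2$ in the YM solution, so our $\xi$ is their relaxation length. Their theory, and its extension to other filling factors, follows from Eq. (12) if the entire weight $m$ is placed on the first link.

We turn to the six-terminal Hall bar of YM. In the drift direction the contacts are $S,1,2,D,4,3$, and the segments have lengths $a,b,a,a,b,a$, with $L=2a+b$. Probe 3 faces probe 1. By symmetry we may choose the potentials to change sign under a half turn of the sample.

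Let $p_a$ and $p_b$ be the survival probabilities for the two lengths, let $g=1-p$, and define $[f]=\sum_\gamma w_\gamma f/(1+p_a^2p_b)$. Equation (3) requires $n\mu_j+J_j=I/2$ at $S$, 1 and 2. Solving Eq. (12) for the $\phi_\gamma$, we obtain

$$
\begin{pmatrix}n-[p_ap_bg_a]&-[p_ag_b]&-[g_a]\\ [g_a]&n-[p_a^2g_b]&-[p_ag_a]\\ [p_bg_a]&[g_b]&n-[p_ap_bg_a]\end{pmatrix}\begin{pmatrix}\mu_S\\ \mu_1\\ \mu_2\end{pmatrix}=\frac I2\begin{pmatrix}1\\1\\1\end{pmatrix}.\tag{16}
$$

This determines $R_{xx}=(\mu_1-\mu_2)/I$ and $R_{xy}=(\mu_1+\mu_2)/I$ at every coupling strength.

For weak coupling, write $\overline f=\sum_\gamma w_\gamma f$. One has $\overline{g^3}=O(\xi^{-3})$ for every segment [15], so Eq. (16) may be expanded to second order in $g$. The bracketed entries of its last two rows add up to $[(1+p_b)g_a^2+(1+p_a)g_ag_b]$, which has no first-order part. The expansion gives

$$
R_{xx}=\frac{\overline{g_b}}{2n^2}+O(\xi^{-2}),\qquad R_{xy}=\frac1n-\frac{\overline{g_a(g_a+g_b)}}{2n^2}-\frac{\overline{g_a}\,(\overline{g_a}+\overline{g_b})}{2n^3}+O(\xi^{-3}).\tag{17}
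$$

As $\tau\to0$, the tunneling block divided by $\sqrt\tau$ tends, with all its moments, to a standard complex Gaussian matrix. Hence $(1-D_1)/\tau$ tends to a gamma variable of shape $n$, while $D_{\beta+1}\to1$. Consider the links $(\alpha-1|\beta)\to(\alpha|\beta)$ with $\alpha/\xi\to x>0$. For each of the $m$ values of $\beta$, the formula for $\chi_\lambda$ in terms of minors gives, locally uniformly in $x$,

$$
\xi g^i_\gamma\to n\ell_i(x),\qquad\xi w_\gamma\to-\Phi'(x),\qquad\ell_i=\frac{L_i}{1+xL_i},\qquad\Phi=\prod_i(1+xL_i)^{-n}.
$$

Since $\Phi$ falls from one to zero, these links exhaust the total weight $m$. The bound on $\overline{g^3}$ then ensures convergence of the first and second moments. With $\{f\}=-\int_0^\infty f\,\Phi'dx$, the leading terms are

$$
R_{xx}\simeq\frac{m\{\ell_b\}}{2n\xi},\qquad R_{xy}\simeq\frac1n-\frac{m}{2\xi^2}\Big(\{\ell_a(\ell_a+\ell_b)\}+\frac mn\{\ell_a\}\{\ell_a+\ell_b\}\Big).\tag{18}
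$$

Replacing each $\ell_i$ by $L_i$ gives the Boltzmann result, which is Eq. (1) for $n=m=1$. Since $\ell_i<L_i$, both true corrections are strictly smaller, however weak the coupling. For $a=b$ we have $\{\ell^s\}=6na^s/(6n+s)$, so $R_{xx}$ is reduced by the factor $6n/(6n+1)$. With one channel per layer,

$$
R_{xx}\simeq\frac37\,\frac a\xi,\qquad R_{xy}\simeq1-\frac{291}{196}\,\frac{a^2}{\xi^2},\tag{19}
$$

whereas the coefficients in Eq. (1) are $1/2$ and $2$. The reduction of $R_{xx}$ is the edge-state counterpart of the width fluctuation correction in compound-nucleus reactions [16].

For strong coupling, the solution of Eq. (13) tends to its stationary value $\chi_\lambda=\prod(m+z)/(N+z)$, the product being over the boxes of $\lambda$. Every segment then has $p_\gamma=(m+z)/(N+z)$. The limit may be taken term by term, because the weights are non-negative and sum to $m$ both before and after it is taken. In terms of

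$$
d_s=\sum_\gamma w_\gamma\frac{(1-p_\gamma)\,p_\gamma^s}{1+p_\gamma^3},
$$

the solution of Eq. (16) is

$$
\frac1{R_{xy}}=n+d_0-d_2+\frac{(d_0+d_1)^2}{n-d_1-d_2},\qquad\frac{R_{xx}}{R_{xy}}=\frac{(n-d_2)d_1-d_0^2}{(n-d_1-d_2)(n-d_0+d_1-d_2)}.\tag{20}
$$

These resistances are never quantized. To show this, put $X_\lambda=\chi_\lambda^6$ and use $(1-p_\gamma)/p_\gamma=n/(m+z)$ to write

$$
d_{-1}+d_2=\sum_\gamma w_\gamma\frac{1-p_\gamma}{p_\gamma}=n\sum_\gamma\frac{f^\kappa}{|\lambda|f^\lambda}\,(X_\kappa-X_\lambda).
$$

The coefficient $f^\kappa/(|\lambda|f^\lambda)$ equals one on the first link. The coefficients entering a hook of size $k$ sum to $1/k$. Those leaving it are $(\alpha+1)/k(k+1)$ and $(\beta+1)/k(k+1)$. These also sum to $1/k$, except that the second is absent when $\beta=m-1$. Summation by parts therefore gives $d_{-1}+d_2<n$. Since $d_s$ decreases with $s$, the denominators in Eq. (20) are positive.

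Next, regard $d_s$ as the $s$th moment of a positive measure in $p$. Because $\sum w_\gamma=m$, the integral of $p(1+p)/(1-p)$ against this measure is $m-d_0+d_2$. The Cauchy-Schwarz inequality now gives

$$
d_0^2\le d_{-1}d_1<(n-d_2)d_1,
$$

$$
(d_0+d_1)^2\le(d_{-1}-d_1)(m-d_0+d_2)<(n-d_1-d_2)(m-d_0+d_2).
$$

Inserting these bounds in Eq. (20), we conclude that for all $n,m\ge1$

$$
R_{xx}>0,\qquad\frac1{n+m}<R_{xy}<\frac1n\qquad(\xi\to0).\tag{21}
$$

For $n=m=1$ the $k$th link has $p=k/(k+1)$ and $w=k^{-6}-(k+1)^{-6}$. An electron which has survived several circuits is likely to be at an energy where the segments happen to tunnel weakly, and so is more likely to survive again. Here

$$
d_s=\sum_{k\ge1}\frac{3k^2+3k+1}{k^{6-s}(k+1)^{4+s}},
$$

and partial fractions reduce the sums to values $\zeta_r=\zeta(r)$ of the Riemann zeta function:

$$
\begin{aligned}
d_0&=\zeta_6-\zeta_5+2\zeta_4+\zeta_3+11\zeta_2-21=0.441393,\\
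d_1&=21-4\zeta_4-10\zeta_2=0.221366,\\
d_2&=\zeta_6+\zeta_5+2\zeta_4-\zeta_3+11\zeta_2-21=0.111135.
\end{aligned}
$$

Restoring units, we find

$$
R_{xx}=0.00218\,\frac h{e^2}\approx56\ \Omega,\qquad R_{xy}=0.50294\,\frac h{e^2}\approx\frac h{2e^2}+76\ \Omega .\tag{22}
$$

These limiting values do not depend on $a$, $b$ or the edge velocities.

Other contact configurations are solved in the same way. With only a source and a drain, joined by two equal segments, Eq. (12) gives the conductance $G=n-\sum_\gamma c_\gamma(\chi_\kappa-\chi_\lambda)^2$. The sum is the transmission from one segment to the other through the ring. For $n=m=1$ and strong coupling,

$$
G=1-\sum_{k\ge1}\frac1{k^2(k+1)^2}=4-\frac{\pi^2}3,\tag{23}
$$

in place of the YM value $2/3$.

This case provides a check on the multichannel formula. The same device can be viewed as a ring of *two* fully mixed channels in which each contact acts as a projector of rank one. Then $\chi_{(\alpha|0)}=1/(\alpha+2)$ and $\chi_{(\alpha|1)}=0$, and $G$ is itself the transmission through the ring. Equation (7) with $m=2$ gives $G=\sum_k\big(k^{-3}(k+1)^{-1}+k^{-1}(k+1)^{-3}\big)=4-\pi^2/3$, in agreement with Eq. (23).

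Voltage probes, which have no effect in the Boltzmann theory, now matter. Suppose that probe 4 is removed, so that two segments merge into one of length $a+b$. Equation (3) gives $n(\mu_1-\mu_3)=I-(J_1-J_3)$. To leading order at weak coupling, $\phi_\gamma$ is uniform and equal to $\sum_ig^i_\gamma\mu_i/\sum_ig^i_\gamma$, and $J_1-J_3=\sum_\gamma w_\gamma g_a(\mu_S+\mu_D-2\phi_\gamma)$. The limit which led to Eq. (18) now gives

$$
R_{xy}\simeq\frac1n+\frac m\xi\int_0^\infty dx\,\Phi\,\ell_a\,(\ell_a+\ell_b-\ell_{a+b}),\tag{24}
$$

with $\Phi$ formed from the five segments. The integrand is positive, so the Hall correction changes sign and appears at first order. For $n=m=1$ and $a=b$ it equals $(224\ln2-4657/30)\,a/\xi=0.0316\,a/\xi$.

Contacts may also be made to the floating layer. A contact of transparency $\epsilon$, placed between two segments, is one more factor $A=\sqrt{1-\epsilon}$ in the ring, fed by its own reservoir. Being a scalar, it can share the Haar factor of its neighbor, so Eq. (12) still holds, with $\chi_\lambda=(1-\epsilon)^{|\lambda|}$ for this factor.

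The weight outside the first link is $mP$, where $P=\prod_i\chi^i_{(0|0)}$ is the mean probability of surviving one circuit. Each $\phi_{\gamma,j}$ is a convex combination of the $\mu_l$. The Boltzmann kernel $K^{\rm B}$ therefore satisfies

$$
\sum_l|K_{jl}-K^{\rm B}_{jl}|\le2mP .\tag{25}
$$

A single ideal contact on the floating layer makes $P=0$. The YM predictions for transresistances, induced currents and doubly contacted sources are thus exact on average, even in a fully coherent sample.

Equation (25) also indicates which experiments can reveal the new effects. If dephasing is modeled by fictitious voltage probes [10] of this kind, $P$ acquires a factor $\exp(-2L/L_\varphi)$, where $L_\varphi$ is the phase-breaking length. The sample analyzed by YM had $L=200\ \mu$m, whereas $L_\varphi$ in GaAs edge channels is about $20\ \mu$m at 20 mK, although much larger values have been reached in specially designed circuits [17]. Our results therefore support their use of the Boltzmann equation for that sample.

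The departures from it require a floating edge not much longer than $L_\varphi$. They could be isolated with a voltage probe which is connected to the floating layer by a gate. The Boltzmann theory predicts no response to this gate. For $n=m=1$ and $a=b$, we predict that fully opening it raises $R_{xx}$ by the factor $7/6$ at weak coupling, and lowers $R_{xx}$ from $56\ \Omega$ to zero at strong coupling. Neither prediction requires the value of $\xi$. Both assume that charging of the floating layer, which our model omits, is screened.

To summarize, Eqs. (11), (12) and (14) give the mean conductance matrix of the coherent floating-layer problem exactly, for arbitrary tunneling strengths, contact positions and channel numbers. The Boltzmann theory is recovered, with the error bound (25), when electrons cannot complete a circuit coherently. When they can, the weak-coupling resistances are those of Eq. (18), the voltage probes influence the result, and strong coupling no longer produces a quantized Hall plateau.

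---

[1] Y. Ohno *et al.*, Phys. Rev. B **54**, R2319 (1996).

[2] D. Yoshioka and A. H. MacDonald, Phys. Rev. B **53**, R16168 (1996).

[3] B. Özyilmaz *et al.*, Phys. Rev. Lett. **99**, 166804 (2007).

[4] I. V. Protopopov, Y. Gefen, and A. D. Mirlin, Ann. Phys. **385**, 287 (2017), Sec. 6.1; arXiv:1703.02746.

[5] D. A. Abanin and L. S. Levitov, Science **317**, 641 (2007).

[6] C. Fräßdorf, L. Trifunovic, N. Bogdanoff, and P. W. Brouwer, arXiv:1607.07758. For two channels, Eq. (2) is a Brownian motion model of the kind used there.

[7] P. W. Brouwer and C. W. J. Beenakker, J. Math. Phys. **37**, 4904 (1996).

[8] J. J. M. Verbaarschot, H. A. Weidenmüller, and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985); Y. V. Fyodorov, D. V. Savin, and H.-J. Sommers, J. Phys. A **38**, 10731 (2005).

[9] S. Rodríguez-Pérez, R. Marino, M. Novaes, and P. Vivo, arXiv:1308.2879; L. H. Oliveira, P. H. S. Bento, and M. Novaes, arXiv:2203.16667. Hooks also appear in the latter series for a single cavity.

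[10] M. Büttiker, Phys. Rev. B **33**, 3020 (1986); **38**, 9375 (1988).

[11] Let $m=1$, let the contacted channels have velocity $v_-$ and the floating channel $v_+\ne v_-$, and fix the intra-layer disorder. A transmission probability is a bounded function $F(t,\theta)$ of the rotated tunneling matrix and the loop phase. An energy shift $E$ advances $\theta$ linearly and replaces $t(x)$ by $t_E(x)=t(x)\exp[iEx(v_-^{-1}-v_+^{-1})/\hbar]$. Write $F=\sum_rF_r(t)e^{ir\theta}$. It suffices to treat finitely many $r$, since the series converges in mean square and the thermal distribution of $\theta$ modulo $2\pi$ has a density which stays bounded as $T\to\infty$. Expand $F_r$ in multiple Wiener integrals of $t$ and $\bar t$. The covariance of $F_r(t_E)$ and $F_r(t_{E'})$ is then a uniformly convergent sum of Fourier transforms of integrable functions, and it vanishes as $|E-E'|\to\infty$ by the Riemann-Lebesgue lemma. The variance of the thermal average of $F_re^{ir\theta}$ therefore tends to zero, and its mean tends to $\delta_{r0}\langle F_0\rangle$. This proves convergence in mean square as $T\to\infty$ within the elastic model with linear dispersion.

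[12] The standard facts used here can be found in I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), and J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Oxford, 1994). Equation (6) also belongs to this classical theory. For earlier uses of Eq. (5) with non-Hermitian random matrices, see Y. V. Fyodorov and B. A. Khoruzhenko, Commun. Math. Phys. **273**, 561 (2007), and P. J. Forrester and E. M. Rains, J. Phys. A **42**, 385205 (2009).

[13] The eigenvalues of $A^\dagger A$ follow the Hermitian Jacobi process. Its moments were computed through hook expansions by L. Deleaval and N. Demni, arXiv:1703.08435, and by N. Demni, T. Hamdi, and A. Souissi, arXiv:2006.11187. We derive directly the form needed here.

[14] The separated equations are $M_i'=-i(u+v+i-1)M_i+i(u+i-1)M_{i-1}$ with $M_i(0)=1$. Equation (15) satisfies them for each exponential separately. At $s=0$ it is the expansion of $x^i$ in monic Jacobi polynomials for the weight $x^{u-1}(1-x)^{v-1}$, evaluated at $x=1$. These identities are rational in $u$ and $v$. For the second factor in Eq. (14), set $v=1-n$ first, which removes the terms with $r\ge n$, and then let $u\to1-m$. No remaining denominator vanishes, because $\beta\le m-1$.

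[15] Since $1-\prod_ip^i\le\sum_ig^i$, we have $\overline{(g^l)^3}\le q\sum_i\sum_\gamma c_\gamma(g^i_\gamma)^4\prod_j\chi^j_\kappa$. Hölder's inequality and Eq. (10) give $\chi^i_\kappa(g^i_\gamma)^4\le\langle\delta_i^3\,(\chi_\kappa(A_i)-\chi_\lambda(A_i))\rangle$. For fixed $A_i$, the sum $\sum_\gamma c_\gamma(\chi_\kappa(A_i)-\chi_\lambda(A_i))\prod_{j\ne i}\chi^j_\kappa$ is at most the total weight $m$ of the ring with $A_i$ held fixed. Thus $\overline{(g^l)^3}\le qm\sum_i\langle\delta_i^3\rangle=O(\xi^{-3})$.

[16] A. M. Lane and J. E. Lynn, Proc. Phys. Soc. A **70**, 557 (1957); P. A. Moldauer, Phys. Rev. **123**, 968 (1961).

[17] P. Roulleau *et al.*, Phys. Rev. Lett. **100**, 126802 (2008); H. Duprez *et al.*, Phys. Rev. X **9**, 021030 (2019).
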